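\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Class groups of finite rank in infinite Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse class group problem for Galois extensions of arbitrary degree. Let $K/k$ be a Galois extension of fields of algebraic numbers. We prove that if the $p$-class group of $K$ has a nonzero Galois quotient of finite rank, then either the Sylow $p$-subgroups of $\Gal(K/k)$ are finite, or they are virtually $\Z_p$ and the quotient is divisible. Nothing is assumed about the Galois group or the ramification. It follows that not every countable torsion abelian group is the class group of a Galois extension of $\Q$, and that an infinite $p$-group of finite rank is the $p$-class group of a Galois extension of a number field only if it already occurs for a $\Z_p$-extension. We also obtain capitulation theorems for finite extensions.
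\end{abstract}

\maketitle

\section{Introduction}

Which abelian groups are ideal class groups? Claborn \cite{C} proved that for Dedekind domains the answer is all of them. The class group of the ring of integers of an algebraic extension of $\Q$ is a countable torsion group, and it is finite if the degree is finite. Yahagi \cite{Y} showed that every finite abelian $p$-group is the $p$-class group of a number field, and Ozaki \cite{O} extended this to $p$-class field tower groups. The first systematic results on Galois extensions of infinite degree are due to Iwasawa \cite{I}. For a $\Z_p$-extension of a number field they imply that the $p$-class group has no nonzero finite Galois quotient, and is therefore divisible if its rank is finite. Later Brumer \cite{B} proved that the class group of the field of all roots of unity is a direct sum of countably many copies of $\Q/\Z$, and Kurihara \cite{K} proved that its maximal real subfield has trivial class group.

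For $\Z_p^d$-extensions with $d\geq 2$ it is known, under additional hypotheses, that pseudo-nullity of the unramified Iwasawa module forces the $p$-class group to vanish (see \cite{BCG,LN,M}). The work closest to ours is that of Venjakob \cite[Section 4]{V}. He showed that for certain $p$-adic Lie extensions, subject among other things to local conditions at the ramified primes, the Pontryagin dual of the $p$-class group has no nonzero pseudo-null submodule. Where it applies, this says more than our main theorem. However, these results depend on the module theory of Noetherian Iwasawa algebras, which is not available for a general Galois group. To our knowledge, no restriction valid for all Galois extensions has been found, and it was not known whether every countable torsion abelian group is the class group of a Galois extension of $\Q$.

We answer this question in the negative, and we show that $\Z_p$-extensions are essentially the only infinite towers that can carry a nonzero $p$-class group of finite rank. More precisely, let $K/k$ be any Galois extension of fields of algebraic numbers and let $P$ be a Sylow $p$-subgroup of its Galois group. If the $p$-class group of $K$ has a nonzero Galois quotient $M$ of finite rank, then either $P$ is finite, or $P$ has an open subgroup isomorphic to $\Z_p$ and $M$ is divisible (Theorem~\ref{main}). For groups of finite rank this reduces the realization problem for $p$-class groups to the classical case of $\Z_p$-extensions. We do not decide which ranks occur in that case, and for groups of infinite rank we obtain only necessary conditions. Whether every finite abelian group is the full class group of a number field is a different question, which we do not address.

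Section 2 contains the notation and the facts from class field theory and group theory that we need. In Section 3 we bound the size of a finite abelian extension in which an ideal class survives in a module of small rank. The method is to show that the norm element of the group ring becomes highly divisible by $p$. This idea was used by Gras \cite{G} for totally ramified cyclic extensions. For noncyclic groups we combine it with a bound for the exponent of the central class field.

In Section 4 we apply these bounds to all finite sections of a Sylow subgroup. We deduce first that the Sylow subgroup is a $p$-adic Lie group of dimension at most two, and then we exclude dimension two.

The consequences are collected in Section 5. We show, for example, that $\Z/p\Z\oplus\Q_p/\Z_p$ is not the class group of any Galois extension of a number field. We also show that if a class of order $p$ does not capitulate in an elementary abelian $p$-extension $L/k$ of number fields, then the $p$-class group of $L$ has rank at least $p^{-2}[L:k]^{1/4}$.

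\section{Class groups of algebraic extensions}

This section fixes the terminology and reduces questions about arbitrary extensions to questions about number fields.

\begin{center}
\textit{From now on $p$ is a prime number and all fields are subfields of $\overline{\Q}$.}
\end{center}

A {\it number field} is a field of finite degree over $\Q$. For a field $K$ with ring of integers $\mathcal{O}_K$, the {\it class group} of $K$ is $\Pic(\mathcal{O}_K)$. Its $p$-primary component $A_K$, written additively, is the {\it $p$-class group} of $K$. It is the direct limit of the finite groups $A_F$, where $F$ runs through the number fields contained in $K$. If $k\subseteq K$ and $c\in A_k$, then $c_K$ denotes the image of $c$ in $A_K$, and $c$ {\it capitulates} in $K$ if $c_K=0$. If $K/k$ is Galois, then $A_K$ is a discrete $\Gal(K/k)$-module.

\smallskip
The {\it rank} of an abelian $p$-group $M$ is $\rk M=\dim_{\F_p}M[p]$, where $M[n]=\{m\in M\mid nm=0\}$. We have $\rk M\leq r$ if and only if every finite subgroup of $M$ is generated by $r$ elements. This property passes to subgroups, quotients and direct limits. A group of finite rank is the direct sum of a finite group and finitely many copies of $\Q_p/\Z_p$. For a finite group $H$ we set $\nu_H=\sum_{\sigma\in H}\sigma\in\Z[H]$, and $I_H$ denotes the augmentation ideal of $\Z[H]$.

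\smallskip
For a number field $k$ let $\widetilde{k}$ be the maximal abelian $p$-extension of $k$ that is unramified at all finite and infinite places. We use the following standard facts about extensions $k\subseteq F\subseteq L$ of number fields (see \cite{N}).
\begin{itemize}
\item[(C1)] The Artin map is an isomorphism $A_k\rightarrow\Gal(\widetilde{k}/k)$, compatible with Galois actions. The norm $N_{L/k}$ corresponds to restriction, and extension of ideals corresponds to the transfer. In particular, $N_{L/k}(A_L)$ corresponds to $\Gal(\widetilde{k}/\widetilde{k}\cap L)$.
\item[(C2)] If $L/k$ is abelian and $\mathfrak{a}$ is an ideal of $k$ prime to the discriminant of $L/k$, then the Artin symbols satisfy $(\mathfrak{a}\mathcal{O}_F,L/F)=(\mathfrak{a},L/k)^{[F:k]}$.
\item[(C3)] If $L/k$ is Galois with group $H$, $U=\Gal(L/F)$ and $x\in A_F$, then $(N_{F/k}x)_L=\sum_{\sigma\in H/U}\sigma x_L$.
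\end{itemize}

For a pro-$p$ group $P$ (possibly finite), $d(P)$ is the minimal number of topological generators and $\Phi(P)$ is the Frattini subgroup. The {\it rank} of $P$ is the supremum of $d(U)$ over all open subgroups $U$. We call $P$ {\it virtually $\Z_p$} if it has an open subgroup isomorphic to $\Z_p$. The next facts, due to Lazard and to Lubotzky and Mann, can be found in \cite[Chapters 1--4 and 8]{DDMS}.
\begin{itemize}
\item[(P1)] A pro-$p$ group of rank at most $t$ has a powerful open subgroup whose index is bounded in terms of $p$ and $t$.
\item[(P2)] A finitely generated powerful pro-$p$ group $Q$ has rank $d(Q)$. The subgroups $Q_i=Q^{p^i}$ are powerful and satisfy $\Phi(Q_i)=Q_{i+1}$, $Q_i^{p^l}=Q_{i+l}$ and $[Q_i,Q_i]\subseteq Q_{2i}$.
\item[(P3)] A pro-$p$ group of finite rank is a $p$-adic Lie group whose dimension $\delta$ is at most its rank. Every open subgroup contains an open uniform subgroup $Q$, and then $d(Q)=\delta$ and $Q_n/Q_{2n}\cong(\Z/p^n\Z)^{\delta}$ for all $n\in\N$. The group is finite if $\delta=0$ and virtually $\Z_p$ if $\delta=1$.
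\end{itemize}

Let $K/k$ be a Galois extension with group $G$ and let $r,j\in\N$. A {\it witness of type $(r,j)$} for $K/k$ is a triple $(M,\varphi,c)$, where $M$ is a discrete $G$-module which is a $p$-group of rank at most $r$, $\varphi:A_K\rightarrow M$ is a $G$-homomorphism, and $c\in A_k$ satisfies
\[
p^jc=0\quad\textnormal{and}\quad\varphi(c_K)\not=0.
\]

\begin{lemma}\label{descent} Let $K/k$ be a Galois extension with group $G$.
\begin{itemize}
\item[(1)] Let $(M,\varphi,c)$ be a witness of type $(r,j)$, $U$ a closed subgroup of $G$ and $W$ an open normal subgroup of $U$. There is a Galois extension $L_0/k_0$ of number fields with $k_0\subseteq K^U$ and $L_0\subseteq K^W$ such that restriction identifies $U/W$ with $\Gal(L_0/k_0)$, and there is a witness $(M^W,\varphi_0,c_0)$ of type $(r,j)$ for $L_0/k_0$ with $\varphi_0(x)=\varphi(x_K)$ for all $x\in A_{L_0}$.
\item[(2)] Let $\varphi:A_K\rightarrow M$ be a nonzero $G$-homomorphism into a discrete $G$-module which is a $p$-group of rank at most $r$. There are $j\in\N$ and an open subgroup $G_0$ of $G$ such that for every closed subgroup $U$ of $G_0$, the extension $K/K^U$ has a witness of type $(r,j)$ of the form $(M,\varphi,c)$.
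\end{itemize}
\end{lemma}

\begin{proof} (1) Write $K^W=K^U(\alpha)$ and let $f$ be the minimal polynomial of $\alpha$ over $K^U$. Choose a number field $k_0\subseteq K^U$ so large that $f\in k_0[X]$, that all roots of $f$ lie in $L_0=k_0(\alpha)$, and that $c_{K^U}$ is the image of some $c_0\in A_{k_0}$ with $p^jc_0=0$. Then $L_0/k_0$ is Galois with group $U/W$. The map $\varphi_0$ is $U$-equivariant, takes values in $M^W$, and sends $(c_0)_{L_0}$ to $\varphi(c_K)\not=0$.

(2) There are a number field $F\subseteq K$ and $x\in A_F$ with $\varphi(x_K)\not=0$. Choose $j$ with $p^jx=0$ and set $G_0=\Gal(K/kF)$. For a closed subgroup $U$ of $G_0$ take $c=x_{K^U}$.
\end{proof}

\section{Results for finite abelian extensions}

The aim of this section is to bound the size of a finite abelian $p$-extension that has a witness of given type. We start with two facts on norms. The proof of the second is a familiar argument from the theory of central class fields (cf. \cite{Fr}).

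\begin{lemma}\label{norms} Let $L/k$ be an abelian $p$-extension of number fields with group $H$.
\begin{itemize}
\item[(1)] Let $c\in A_k$ with $p^jc=0$ and let $F$ be an intermediate field with $[F:k]\geq p^j\exp(\Gal(F/k))$. Then $c_F\in N_{L/F}(A_L)$.
\item[(2)] If $H^{p^n}=1$ and $x\in A_L$ satisfies $N_{L/k}x=0$, then $p^{n+1}x\in I_HA_L$.
\end{itemize}
\end{lemma}

\begin{proof} (1) Set $H_1=\Gal(L/F)$ and $e=\exp(H/H_1)$. Let $J$, resp. $J_1$, be the subgroup generated by the inertia groups of all places in $L/k$, resp. in $L/F$. Then $L^J=L\cap\widetilde{k}$ and $L^{J_1}=L\cap\widetilde{F}$. The inertia groups of $L/F$ are the intersections of those of $L/k$ with $H_1$, and hence $J^e\subseteq J_1$.

Choose an ideal $\mathfrak{a}\in c$ prime to the discriminant of $L/k$ and set $\sigma=(\mathfrak{a},L/k)$. Since $\mathfrak{a}^{p^j}$ is principal, we have $\sigma^{p^j}\in J$. As $p^je$ divides $[F:k]$, it follows from (C2) that $(\mathfrak{a}\mathcal{O}_F,L/F)=\sigma^{[F:k]}\in J^e\subseteq J_1$. Thus the Artin symbol of $c_F$ is trivial on $L\cap\widetilde{F}$, and the assertion follows from (C1).

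\smallskip
(2) Let $E\subseteq\widetilde{L}$ be the fixed field of $I_HA_L$. Then $E/k$ is Galois, and $\Pi=\Gal(E/k)$ is a central extension of the abelian group $H$ by $\Gal(E/L)\cong A_L/I_HA_L$. Hence the commutator map of $\Pi$ is bimultiplicative with central values, and $[g,h]^{p^n}=[g^{p^n},h]=1$ for all $g,h\in\Pi$. Set $q=p^{n+1}$. Since $p^n$ divides $\binom{q}{2}$, we obtain
\[
(gh)^q=g^qh^q[h,g]^{\binom{q}{2}}=g^qh^q.
\]
Therefore $g\mapsto g^q$ is an endomorphism of $\Pi$. Its kernel contains all commutators. It also contains all inertia groups, because these embed into $H$ (as $E/L$ is unramified). Commutators and inertia groups together generate $\Gal(E/E\cap\widetilde{k})$. By (C1) the Artin symbol of $x$ in $\Gal(E/L)$ lies in this subgroup. It is therefore killed by $q$, which means that $qx\in I_HA_L$.
\end{proof}

\begin{lemma}\label{algebra} Let $H$ be a finite abelian $p$-group, $r\in\N$ and $R$ a quotient ring of $\Z[H]$ whose additive group is a finite $p$-group of rank at most $r$. The following hold in $R$.
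\begin{itemize}
\item[(1)] If $B$ is a subgroup of $H$ with $|B|>r$, then $\nu_B\in pR$.
\item[(2)] If $B$ is a cyclic subgroup of $H$ of order $p^n$ with $n\geq r$, then $\nu_B\in p^{n-r}R$.
\item[(3)] Let $H_1=B_1\times\cdots\times B_m$ be a subgroup of $H$ and let $a\in\N_0$ be such that $\nu_{B_i}\in p^aR$ for all $i$. Then $\nu_{H_1}=p^{a(m-1)}\theta$ for some $\theta\in R$ with $\theta I_{H_1}=0$.
\end{itemize}
\end{lemma}

\begin{proof} Note that $\dim_{\F_p}R/pR\leq r$.

(1) The kernel of $\F_p[B]\rightarrow R/pR$ is a nonzero ideal. Since $B$ is a $p$-group, this ideal contains a nonzero $B$-invariant element, and hence it contains $\nu_B$.

(2) Let $\sigma$ generate $B$. The element $\sigma-1$ is nilpotent in $R/pR$, and thus $(\sigma-1)^r\in pR$. We have $\nu_B=\prod_{i=1}^nf_i(\sigma)$, where $f_i$ is the $p^i$-th cyclotomic polynomial, and $f_i\equiv(X-1)^{p^{i-1}(p-1)}$ modulo $p$. Since $p^{i-1}(p-1)\geq i$, it follows that $f_i(\sigma)\in pR$ for all $i\geq r$.

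(3) Write $\nu_{B_i}=p^au_i$ and set $\theta=p^au_1\cdots u_m$. Then $\nu_{H_1}=\prod_{i=1}^m\nu_{B_i}=p^{a(m-1)}\theta$. For each $i$ the element $\theta$ is a multiple of $\nu_{B_i}$, so it annihilates $\sigma-1$ for all $\sigma\in B_i$. These elements generate the ideal $I_{H_1}$.
\end{proof}

\begin{proposition}\label{bounds} Let $L/k$ be a Galois extension of number fields with group $H\cong(\Z/p^n\Z)^d$ and let $(M,\varphi,c)$ be a witness of type $(r,j)$ for $L/k$.
\begin{itemize}
\item[(1)] If $n=1$, then $p^d\leq(p^2r)^{j+3}$.
\item[(2)] If $d=3$, then $n\leq 2r+2j$.
\item[(3)] If $d=2$ and $H$ acts trivially on $M$, then $n\leq 2j$.
\item[(4)] If $d=1$, $H$ acts trivially on $M$ and $pM=0$, then $n\leq j$.
\end{itemize}
\end{proposition}

\begin{proof} After replacing $M$ by $\varphi(A_L)$ we can assume that $M$ is finite. Choose a character $\chi:M\rightarrow\Q_p/\Z_p$ with $\chi(\varphi(c_L))\not=0$, and let $R$ be the quotient of $\Z[H]$ by the ideal $\{\alpha\in\Z[H]\mid\chi(\alpha M)=0\}$. The map $\alpha\mapsto\chi\circ\alpha$ embeds the additive group of $R$ into $\Hom(M,\Q_p/\Z_p)$. Hence Lemma~\ref{algebra} applies to $R$.

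\smallskip
\textsc{Claim.} Let $H_1$ be a subgroup of $H$ with $H_1^{p^e}=1$ and $|H/H_1|\geq p^j\exp(H/H_1)$, and let $s\geq j+e+1$. There is no $\theta\in R$ such that $\nu_{H_1}=p^s\theta$ and $\theta I_{H_1}=0$ in $R$.

\smallskip
Assume that there is such an element and lift it to $\theta\in\Z[H]$. Set $F=L^{H_1}$. By Lemma~\ref{norms}(1) we have $c_F=N_{L/F}x$ for some $x\in A_L$. Since $N_{L/F}(p^jx)=0$, Lemma~\ref{norms}(2) shows that $p^sx\in I_{H_1}A_L$. Moreover, $c_L=\nu_{H_1}x$ by (C3). Consequently,
\[
\chi(\varphi(c_L))=\chi(\nu_{H_1}\varphi(x))=\chi(\theta\varphi(p^sx))\in\chi(\theta I_{H_1}M)=\{0\},
\]
which contradicts the choice of $\chi$.\qed(Claim)

\smallskip
(1) Let $b$ be the least integer with $p^b>r$, so that $p^b\leq pr$. Assume that $d\geq j+1+b(j+3)$. Choose a subgroup $H_1$ that is a direct product of $j+3$ groups of order $p^b$. Then $|H/H_1|\geq p^{j+1}$. By Lemma~\ref{algebra}(1) and (3) we have $\nu_{H_1}=p^{j+2}\theta$ with $\theta I_{H_1}=0$. This contradicts the claim with $e=1$. Hence $d\leq j+b(j+3)$, and $p^d\leq p^j(pr)^{j+3}\leq(p^2r)^{j+3}$.

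(2) Assume that $n\geq 2r+2j+1$. Set $H_1=H^{p^j}$ and $e=n-j$. Then $H/H_1$ has order $p^{3j}$ and exponent $p^j$, and $H_1$ is a direct product of three cyclic groups of order $p^e$. By Lemma~\ref{algebra}(2) and (3) we have $\nu_{H_1}=p^{2(e-r)}\theta$ with $\theta I_{H_1}=0$. Since $2(e-r)\geq j+e+1$, this contradicts the claim.

(3) Assume that $n\geq 2j+1$. Again set $H_1=H^{p^j}$ and $e=n-j$. Now $H/H_1$ has order $p^{2j}$ and exponent $p^j$. In $R$ we have $I_{H_1}=0$ and $\nu_{H_1}=p^{2e}$. Since $2e\geq j+e+1$, this contradicts the claim with $\theta=1$.

(4) Assume that $n>j$, and let $F$ be the intermediate field with $[L:F]=p$. We show that $c_F\in N_{L/F}(A_L)$. If some place ramifies in $L/k$, then its inertia group contains $\Gal(L/F)$. Thus $L\cap\widetilde{F}=F$, and the norm is surjective by (C1). If $L/k$ is unramified, then the Artin symbol $\sigma\in H$ of $c$ satisfies $\sigma^{p^j}=1$. By (C2) the Artin symbol of $c_F$ in $\Gal(L/F)$ is $\sigma^{p^{n-1}}=1$, and (C1) applies again. So $c_F=N_{L/F}x$ for some $x\in A_L$, and (C3) gives $\varphi(c_L)=p\varphi(x)=0$, a contradiction.
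\end{proof}

\section{On the Sylow subgroups of the Galois group}

We now pass to arbitrary Galois extensions, finite or infinite. The first result is uniform: its constant depends on neither of the two fields.

\begin{theorem}\label{uniform} For all $r,j\in\N$ there is a constant $C(p,r,j)$ with the following property. Let $K/k$ be a Galois extension that has a witness of type $(r,j)$, and let $P$ be a Sylow $p$-subgroup of $\Gal(K/k)$.
\begin{itemize}
\item[(1)] $P$ has finite rank $t$, and $p^t\leq(p^2r)^{j+3}$.
\item[(2)] $P$ has an open subgroup of rank at most two and index at most $C(p,r,j)$.
\end{itemize}
\end{theorem}

\begin{proof} (1) Let $U$ be an open subgroup of $P$. By Lemma~\ref{descent}(1) and Proposition~\ref{bounds}(1), every finite continuous elementary abelian quotient of $U$ has order at most $(p^2r)^{j+3}$. Hence $p^{d(U)}=|U/\Phi(U)|\leq(p^2r)^{j+3}$.

(2) By (1) and (P1), $P$ has a powerful open subgroup $Q$ whose index is bounded in terms of $p$, $r$ and $j$. Set $n=2r+2j+1$ and $X=Q_n/Q_{2n}$. By (P2), $X$ is a finite abelian group with $X^{p^n}=1$, and
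\[
X^{p^{n-1}}=Q_{2n-1}/\Phi(Q_{2n-1}).
\]
If $d(Q_{2n-1})\geq 3$, then $X$ has a quotient isomorphic to $(\Z/p^n\Z)^3$. This is impossible by Lemma~\ref{descent}(1) and Proposition~\ref{bounds}(2). Hence $d(Q_{2n-1})\leq 2$, and $Q_{2n-1}$ has rank at most two by (P2). Its index in $Q$ is at most $p^{t(2n-1)}$.
\end{proof}

For finite extensions the number two cannot be lowered (Example~\ref{sharp}). To lower it for infinite extensions we need one more lemma.

\begin{lemma}\label{trace} Let $P$ be a pro-$p$ group and $M$ a discrete $P$-module such that $P$ acts trivially on $M[p]$. If $U$ is an open subgroup of index $p^n$ and $m\in M^U$ satisfies $p^nm=0$, then $\sum_{\sigma\in P/U}\sigma m=0$.
\end{lemma}

\begin{proof} We use induction on $n$, the case $n=0$ being trivial. If $n>0$, choose a subgroup $U'$ of $P$ containing $U$ with index $p$, and set $m'=\sum_{\sigma\in U'/U}\sigma m\in M^{U'}$. Since $p^{n-1}m\in M[p]$ is fixed by $P$, we have $p^{n-1}m'=p^nm=0$. The induction hypothesis for $U'$ and $m'$ gives the assertion.
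\end{proof}

\begin{theorem}\label{main} Let $K/k$ be a Galois extension with group $G$ and let $P$ be a Sylow $p$-subgroup of $G$. Suppose that the $G$-module $A_K$ has a nonzero quotient $M$ of finite rank. Then one of the following holds.
\begin{itemize}
\item[(1)] $P$ is finite.
\item[(2)] $P$ is virtually $\Z_p$ and $M$ is divisible.
\end{itemize}
\end{theorem}

\begin{proof} Replacing $k$ by $K^P$, we can assume that $G=P$. We are also free to replace $P$ by an open subgroup and $k$ by its fixed field. Set $r=\rk M$. By Lemma~\ref{descent}(2), Theorem~\ref{uniform} and (P3), $P$ is a $p$-adic Lie group of dimension $\delta\leq 2$. Suppose that $P$ is infinite, so that $\delta\geq 1$.

\smallskip
\textsc{Claim 1.} $M$ is divisible.

\smallskip
Otherwise $M/pM$ is a nonzero finite quotient of $A_K$. After shrinking $P$, we can assume that $P$ is uniform, that $P$ acts trivially on $M/pM$, and that $K/k$ has a witness of some type $(r,j)$ with module $M/pM$ (Lemma~\ref{descent}(2)). By (P3), some open subgroup of $P$ has a cyclic quotient of order $p^{j+1}$. This contradicts Lemma~\ref{descent}(1) and Proposition~\ref{bounds}(4).\qed(Claim 1)

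\smallskip
It remains to show that $\delta\not=2$. Assume that $\delta=2$. By Claim 1, $T=\Hom(M,\Q_p/\Z_p)$ is a free $\Z_p$-module of rank $r$ with a continuous action $\rho$ of $P$. After shrinking $P$ we can assume that $P$ acts trivially on $T/p^2T$.

\smallskip
\textsc{Claim 2.} There is a nonzero subspace $V$ of $T\otimes\Q_p$ which is $P$-stable and irreducible under every open subgroup of $P$, and on which $P$ acts by commuting operators.

\smallskip
Let $\mathfrak{g}\subseteq\End(T\otimes\Q_p)$ be the Lie algebra of $\rho(P)$. The logarithm converges on $\rho(P)$, and $\exp(\log\rho(g))=\rho(g)$ for all $g\in P$. For every open subgroup $U$ of $P$, the space $\mathfrak{g}$ is spanned by $\log\rho(U)$. Hence a subspace is $U$-stable if and only if it is $\mathfrak{g}$-stable. Let $V$ be a minimal nonzero $\mathfrak{g}$-stable subspace. Since $\dim\mathfrak{g}\leq 2$, the algebra $\mathfrak{g}$ is solvable. By the theorems of Lie and Engel, the common kernel of $[\mathfrak{g},\mathfrak{g}]$ in $V$ is nonzero. This kernel is $\mathfrak{g}$-stable, so it equals $V$. Thus $\mathfrak{g}$, and hence $P$, acts on $V$ by commuting operators.\qed(Claim 2)

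\smallskip
We replace $T$ by $T\cap V$ and $M$ by the dual of $T\cap V$, which is a nonzero quotient of $M$. Since $(T\cap V)/p(T\cap V)$ embeds into $T/pT$, the group $P$ still acts trivially on $M[p]$. Let $\varphi:A_K\rightarrow M$ be the projection. After shrinking $P$ once more, we can assume that $P$ is uniform and that $(M,\varphi,c)$ is a witness of type $(r,j)$ for some $c$ and $j$.

\smallskip
Case 1: $P$ acts trivially on $V$, and hence on $M$. By (P3), some open subgroup of $P$ has a quotient isomorphic to $(\Z/p^{2j+1}\Z)^2$. This contradicts Lemma~\ref{descent}(1) and Proposition~\ref{bounds}(3).

\smallskip
Case 2: $P$ acts nontrivially on $V$. If $g\in P$ acts nontrivially, then its fixed space $V^g$ is a proper $P$-stable subspace by Claim 2, so $V^g=0$. Hence $T/(g-1)T$ is finite, and so is its dual $M^g$. The complement of a proper subgroup generates the whole group, and $d(P)=2$. We can therefore choose topological generators $g_1,g_2$ of $P$ that act nontrivially on $V$. The closed subgroup generated by $g_i$ has infinite index, because $\delta=2$. Thus there are open subgroups $U_i$ of $P$ such that
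\[
g_i\in U_i\quad\textnormal{and}\quad [P:U_i]\,M^{g_i}=0\qquad(i=1,2).
\]

Let $W$ be an open normal subgroup of $P$ contained in $U_1\cap U_2$. Let $L_0/k_0$ and $(M^W,\varphi_0,c_0)$ be given by Lemma~\ref{descent}(1) for $P/W$, and let $F_i\subseteq L_0$ be the fixed field of $U_i/W$. Since $U_1$ and $U_2$ generate $P$, we have $F_1\cap F_2=k_0$. It follows from (C1) that
\[
A_{k_0}=N_{F_1/k_0}(A_{F_1})+N_{F_2/k_0}(A_{F_2}).
\]
Write $c_0=N_{F_1/k_0}x_1+N_{F_2/k_0}x_2$ and set $m_i=\varphi((x_i)_K)$. Then $m_i\in M^{U_i}\subseteq M^{g_i}$, so that $[P:U_i]m_i=0$. By (C3) and Lemma~\ref{trace} we obtain
\[
\varphi_0((c_0)_{L_0})=\sum_{\sigma\in P/U_1}\sigma m_1+\sum_{\sigma\in P/U_2}\sigma m_2=0,
\]
a contradiction. Therefore $\delta=1$, and $P$ is virtually $\Z_p$.
\end{proof}

Both alternatives occur. The first holds for every finite extension of number fields with $A_K\not=0$. For the second, let $p$ be odd and let $K$ be the cyclotomic $\Z_p$-extension of an imaginary quadratic field in which $p$ splits. It is well known that its Iwasawa invariants satisfy $\lambda\geq 1$ and $\mu=0$, and that $A_K\cong(\Q_p/\Z_p)^{\lambda}$ (see \cite{FW,I}).

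\section{Realizable groups and capitulation}

In this section we derive restrictions on class groups as abstract groups, and then we turn to capitulation.

\begin{corollary}\label{zeroinfty} Let $K/k$ be a Galois extension, $P$ a Sylow $p$-subgroup of $\Gal(K/k)$ and $n\in\N_0$.
\begin{itemize}
\item[(1)] If $P$ is infinite, then $p^nA_K/p^{n+1}A_K$ is zero or infinite. In particular, $A_K$ is zero or infinite.
\item[(2)] If $P$ is neither finite nor virtually $\Z_p$, then $p^nA_K$ is zero or has infinite rank.
\end{itemize}
\end{corollary}

\begin{proof} Multiplication by $p^n$ shows that $p^nA_K$ and $p^nA_K/p^{n+1}A_K$ are quotients of the Galois module $A_K$. Now apply Theorem~\ref{main}.
\end{proof}

Note that $k$ need not be a number field here. Every field $K$ of algebraic numbers is Galois over the fixed field of its automorphism group. So if $A_K$ is finite and nonzero, then the automorphism group of $K$ has finite Sylow $p$-subgroups.

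\begin{theorem}\label{classification} Let $A$ be an abelian $p$-group of finite rank. The following are equivalent:
\begin{itemize}
\item[(1)] $A\cong A_K$ for some Galois extension $K$ of a number field.
\item[(2)] $A$ is finite, or $A\cong A_K$ for some $\Z_p$-extension $K$ of a number field.
\end{itemize}
Every group with these properties is finite or divisible.
\end{theorem}

\begin{proof} (2) $\Rightarrow$ (1): If $A$ is finite, then $A\cong A_K$ for some number field $K$ by \cite{Y}. The other case is clear.

(1) $\Rightarrow$ (2): Suppose that $A_K$ is infinite. Let $G$ be the Galois group of $K$ over a number field and let $P$ be a Sylow $p$-subgroup of $G$. We can assume that $G$ acts trivially on the finite group $A_K[p]$. By Theorem~\ref{main} we can also assume, after passing to an open normal subgroup of $G$, that $P$ is trivial or isomorphic to $\Z_p$.

Choose an open normal subgroup $U$ of $G$ with $U\cap P\subseteq\Phi(P)$. A theorem of Tate \cite[Satz IV.4.7]{H} says that a normal subgroup of a finite group which meets a Sylow $p$-subgroup inside the Frattini subgroup of the latter has a normal $p$-complement. Applying this to the finite quotients of $G$, we find a closed normal subgroup $N$ of $U$ of order prime to $p$ with $U/N\cong U\cap P$.

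Since $N$ has order prime to $p$ and acts trivially on $A_K[p]$, it acts trivially on $A_K$. In a finite Galois extension of degree prime to $p$, extension of ideals identifies the $p$-class group of the base with the invariant $p$-classes, by (C3). Passing to the limit we obtain $A_{K^N}\cong A_K^N=A_K$. This group is infinite, so $K^N$ is not a number field. Hence $U/N\cong\Z_p$, and $K^N$ is a $\Z_p$-extension of the number field $K^U$. This proves (2), and Theorem~\ref{main} shows that $A_K$ is divisible.
\end{proof}

\begin{corollary}\label{negative} Let $D$ be a nonzero divisible abelian $p$-group and let $B$ be an abelian $p$-group such that $p^nB$ is finite and nonzero for some $n\in\N_0$. Then $D\oplus B$ is not the $p$-class group of any Galois extension of a number field. In particular, no Galois extension of $\Q$ has class group $\Z/p\Z\oplus\Q_p/\Z_p$.
\end{corollary}

\begin{proof} Assume that $A_K\cong D\oplus B$ for such an extension $K$. Then $p^nA_K/p^{n+1}A_K\cong p^nB/p^{n+1}B$ is finite and nonzero. By Corollary~\ref{zeroinfty}(1) the Sylow $p$-subgroups of the Galois group are finite. Hence $K$ is the union of a chain of number fields $F_1\subseteq F_2\subseteq\cdots$ in which all degrees $[F_{i+1}:F_i]$ are prime to $p$. The norm map shows that $A_{F_i}\rightarrow A_{F_{i+1}}$ is a split injection. Therefore $A_K$ is a direct sum of finite groups and has no nonzero divisible subgroup, a contradiction.
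\end{proof}

\begin{corollary}\label{capitulation} Let $K/k$ be a Galois extension and let $P$ be a Sylow $p$-subgroup of $\Gal(K/k)$.
\begin{itemize}
\item[(A)] Suppose that $P$ is neither finite nor virtually $\Z_p$, and that $K$ is the union of a chain of number fields whose $p$-class groups have bounded rank. Then every $p$-class of every subfield of $K$ capitulates in $K$.
\item[(B)] Suppose that $K$ is a number field and that some class of order $p^j$ in $A_k$ does not capitulate in $K$. Set $r=\rk A_K$.
\begin{itemize}
\item[(1)] If $P$ has rank $t$, then $r\geq p^{t/(j+3)-2}$. In particular, if $K/k$ is an elementary abelian $p$-extension, then $r\geq p^{-2}[K:k]^{1/(j+3)}$.
\item[(2)] $P$ has a subgroup of rank at most two and index at most $C(p,r,j)$.
\end{itemize}
\end{itemize}
\end{corollary}

\begin{proof} (A) The direct limit $A_K$ has finite rank, so it vanishes by Corollary~\ref{zeroinfty}(2).

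(B) If $c$ is the given class, then $(A_K,{\rm id},c)$ is a witness of type $(r,j)$. Apply Theorem~\ref{uniform}.
\end{proof}

Part (A) applies to every $p$-adic Lie extension of dimension at least two, whatever its ramification. Our last example shows that ``rank at most two'' cannot be replaced by ``cyclic'' in part (B)(2).

\begin{example}\label{sharp} For every $n\in\N$ there is a Galois extension $L/k$ of number fields with group $(\Z/p^n\Z)^2$ such that $\rk A_L=3$ and some class of order $p$ in $A_k$ does not capitulate in $L$.
\end{example}

\begin{proof} Let $\Pi$ be the set $(\Z/p^{2n+1}\Z)^3$ with the group law
\[
(a,b,z)(a',b',z')=(a+a',\,b+b',\,z+z'+pab').
\]
The elements with $a\equiv b\equiv 0$ modulo $p^n$ form an abelian normal subgroup $U$ of rank three, and $\Pi/U\cong(\Z/p^n\Z)^2$. The element $w=(0,0,1)$ is central, and $w^p$ is a commutator. The transfer from $\Pi$ to $U$ sends $w$ to $w^{p^{2n}}\not=1$.

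By \cite[Theorem 1]{O}, every finite $p$-group is the Galois group of the maximal unramified $p$-extension of some number field. Let $k$ be such a field for $\Pi$ and let $L$ be the fixed field of $U$. Then $A_k\cong\Pi/[\Pi,\Pi]$ and $A_L\cong U$. By (C1), the class corresponding to $w$ has order $p$ and does not capitulate in $L$.
\end{proof}

\end{document}
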